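# Spectral Gaps of Davies Generators for Mean-Field Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermalization of $n$ qudits with an arbitrary permutation-invariant mean-field Hamiltonian under the Davies generator with single-site couplings. We prove that at every temperature the spectral gap is at least $n^{-C}e^{-n\Gamma}$, where $\Gamma$ is the barrier height of the mean-field free energy. For unitarily invariant interactions this is sharp up to a polynomial factor. We then show that the quantum Curie–Weiss model has an inverse-polynomial gap at every temperature and every nonzero transverse field. Finally, we determine the gap of the mean-field interchange model up to constant factors, uniformly in the temperature. This settles the question of its behavior at and near the two spinodal points.

## 1. Introduction

The equilibrium of a mean-field spin system is described by a free energy on a finite-dimensional space. For classical spins, this function also governs the approach to equilibrium. Up to subexponential factors, the relaxation time of Glauber dynamics is $e^{n\Gamma}$, where $\Gamma$ is the critical depth of Holley and Stroock (1988). The reason is that the empirical distribution of the spins is itself a Markov chain on a fine grid in the simplex.

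For quantum spins, the simplex is replaced by the set of single-site density matrices, and the equilibrium theory carries over (Fannes, Spohn and Verbeure (1980)). The dynamical argument does not. Macroscopic observables fail to commute, and the standard model of thermalization, due to Davies (1974), depends on the exact spectrum of the Hamiltonian.

Recent progress concerns models with full unitary symmetry. Basso, Bergamaschi, Lin, Ragone and Stubbs (2026) find the order of the Davies gap for the qubit Heisenberg ferromagnet at noncritical temperatures, and Raikovich, Mák, Czabán and Gilyén (2026) complete the phase diagram of that model. Escobar, Lin, Ragone and Stubbs (2026) treat the interchange model in local dimension $d\ge3$. They show that the gap is $e^{-\Theta(n)}$ strictly between two spinodal temperatures, and at least an unspecified inverse polynomial strictly outside them. They ask for the precise gap at the spinodal points and in windows shrinking toward them.

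This paper proves a lower bound on the gap for every mean-field Hamiltonian, assuming no symmetry beyond permutation invariance. In particular, thermalization takes polynomial time whenever the free energy has a single well. We also answer the question of Escobar et al. in full.

Several ingredients come from earlier work. We reduce to observables commuting with the Hamiltonian by a theorem of Basso, Ganguly, Sinclair, Srivastava, Stier and Vuong (2025). We reduce further to symmetric observables by adapting the comparison with transpositions in Basso et al. (2026). To keep paths away from the boundary of the state space we run a mean dynamic, a device used in the classical setting by Sandholm and Staudigl (2018). For the interchange model, we write the Gibbs state as a mixture of product states and split the variance accordingly. Bauerschmidt and Bodineau (2019) and Becker and Menegaki (2020) use this method for classical spins.

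## 2. The Model

### 2.1 Mean-field Hamiltonians

Fix $d\ge2$ and $k\ge1$. For $j\le k$, let $h^{(j)}$ be a permutation-invariant Hermitian operator on $(\mathbb C^d)^{\otimes j}$. The Hamiltonian and Gibbs state of $n$ qudits are
$$H=\sum_{j=1}^k n^{1-j}\sum_{i_1,\dots,i_j\text{ distinct}}h^{(j)}_{i_1\dots i_j},\qquad \rho=\frac{e^{-\beta H}}{Z_n},\qquad Z_n=\operatorname{tr}e^{-\beta H}.$$

*Example 2.1 (Quantum Curie–Weiss model).* Here $d=2$ and $H=-\frac1n\sum_{i<j}\mathsf Z_i\mathsf Z_j-\zeta\sum_i\mathsf X_i$, where $\mathsf X,\mathsf Z$ are Pauli matrices. ◆

*Example 2.2 (Interchange model).* Here $H=-\frac1n\sum_{i<j}S_{ij}$, where $S_{ij}$ exchanges sites $i$ and $j$. ◆

### 2.2 The Davies generator

For a $d\times d$ matrix $B$, write $|B|$ for its Hilbert–Schmidt norm and $B^0$ for its traceless part. Let $T_1,\dots,T_{d^2}$ be an orthonormal basis of Hermitian matrices, so that $\sum_aT_aBT_a=(\operatorname{tr}B)1$. Let $\mathcal A$ be the set of operators $T_a^{(i)}$ acting on one site.

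Write $A=\sum_\nu A(\nu)$, where $[H,A(\nu)]=\nu A(\nu)$. The *Davies generator* is
$$\mathcal LX=\sum_{A\in\mathcal A}\sum_\nu\gamma(\nu)\Big(A(\nu)^*XA(\nu)-\tfrac12\{A(\nu)^*A(\nu),X\}\Big).$$
We assume that $\gamma(\nu)=e^{-\beta\nu}\gamma(-\nu)$ and that $\gamma(\nu)$ is within constant factors of $\min(1,e^{-\beta\nu})$. This covers the Metropolis and Glauber rates.

For a state $\omega$, let $\|X\|_\omega^2=\operatorname{tr}(\omega X^*X)$ and $\operatorname{Var}_\omega X=\|X-\operatorname{tr}(\omega X)\|^2_\omega$. The generator is self-adjoint for $\|\cdot\|_\rho$, with Dirichlet form
$$\mathcal E(X)=\tfrac12\sum_{A,\nu}\gamma(\nu)\,\|[A(\nu),X]\|_\rho^2 .$$
It preserves the mutually orthogonal *frequency sectors* $\{X:[H,X]=\nu X\}$. Its *spectral gap* is $\operatorname{gap}=\min_X\mathcal E(X)/\operatorname{Var}_\rho X$.

Throughout, $n$ is large, and $c,C$ are positive constants independent of $n$. The symbols $\lesssim$ and $\asymp$ ignore constant factors. The symbols $\preccurlyeq$ and $\approx$ ignore factors $n^C$.

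## 3. Free Energy Barriers and the Spectral Gap

### 3.1 The free energy

For a $d\times d$ density matrix $\sigma$, let
$$e(\sigma)=\sum_j\operatorname{tr}(h^{(j)}\sigma^{\otimes j}),\qquad F(\sigma)=\beta e(\sigma)+\operatorname{tr}\sigma\log\sigma .$$
Let $h_\sigma$ be the gradient of the polynomial $e$. For $\sigma>0$, the gradient of $F$ has norm $g(\sigma)=|(\beta h_\sigma+\log\sigma)^0|$.

Let $\Phi(\sigma,\sigma')$ be the infimum, over continuous paths of density matrices from $\sigma$ to $\sigma'$, of the maximum of $F$ along the path. The *barrier height* is
$$\Gamma=\sup_{\sigma,\sigma'}\big[\Phi(\sigma,\sigma')-F(\sigma)-F(\sigma')\big]+\min F\ \ge0 .$$
It vanishes if the sublevel sets of $F$ are path connected.

### 3.2 The main bound

**Theorem 3.1.** *For every mean-field Hamiltonian and every $\beta>0$,*
$$\operatorname{gap}\succcurlyeq e^{-n\Gamma}.$$
*If each $h^{(j)}$ commutes with $U^{\otimes j}$ for all unitary $U$, then $\operatorname{gap}\approx e^{-n\Gamma}$.*

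Since $\rho\ge e^{-Cn}$, the trace-distance mixing time is at most $Cn/\operatorname{gap}$. It is therefore polynomial when $\Gamma=0$.

## 4. Applications

### 4.1 The quantum Curie–Weiss model

At low temperature and weak field, Example 2.1 has $\Gamma>0$, and Huang (2026) shows that the Chen–Kastoryano–Gilyén sampler mixes exponentially slowly. The Davies generator behaves differently.

**Theorem 4.1.** *In Example 2.1, $\operatorname{gap}\succcurlyeq1$ for every $\beta>0$ and every $\zeta\ne0$.*

### 4.2 The interchange model

Let $d\ge3$, and define
$$b(t)=t+\frac{d\,t}{e^t-1},\qquad v(t)=\frac{(d-1)t^2}{2\beta d}+\frac td-\log(e^t+d-1).$$
Then $b''>0$, $b(0)=d$, $b'(0)<0$, and
$$v'(t)=\frac{d-1}{\beta d}\,\frac{t}{b(t)}\,\big(b(t)-\beta\big).\tag{1}$$
The spinodal points are $\beta_s=\min b=b(t_*)$ and $d$. For $\beta\ge\beta_s$, let $t_-\le t_1$ be the roots of $b=\beta$. Put $t_0=0$, $t_s=\max(t_-,0)$, and $\Gamma_i=v(t_s)-v(t_i)$ for $i=0,1$. Finally, let
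$$r_0=|d-\beta|+n^{-1/3},\qquad r_1=|\beta-\beta_s|^{1/2}+n^{-1/3}.$$

**Theorem 4.2.** *In Example 2.2 with $d\ge3$, uniformly for $\beta$ in compact subsets of $(0,\infty)$,*
$$\operatorname{gap}\asymp\begin{cases}\min\{1,\ n^{-1/3}+n(\beta_s-\beta)^2\}&\text{if }\beta\le\beta_s,\\ r_1e^{-n\Gamma_1}+\min\{n^{-1},\ r_0(nr_0^3)^{d-1}e^{-n\Gamma_0}\}&\text{if }\beta_s\le\beta\le d,\\ n^{-1}&\text{if }\beta\ge d.\end{cases}$$

We have $\Gamma_0=\Gamma_1$ at the static transition point $\beta_c=\frac{2(d-1)}{d-2}\log(d-1)$ of Björnberg (2016). For fixed $\beta$ the theorem reads as follows.

| $\beta$ | $(0,\beta_s)$ | $\beta_s$ | $(\beta_s,\beta_c)$ | $[\beta_c,d)$ | $[d,\infty)$ |
|---|---|---|---|---|---|
| order of gap | $1$ | $n^{-1/3}$ | $e^{-n\Gamma_1}$ | $n^{d-1}e^{-n\Gamma_0}$ | $n^{-1}$ |

### 4.3 Discussion

The exponent $1/3$ and the window $n^{-2/3}$ at $\beta_s$ agree with those found by Cuff et al. (2012) for the classical Potts model. At $\beta=d$ no new exponent appears, because rotation of the ordered phase is slower than escape from the degenerate critical point.

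Theorem 4.1 shows that Theorem 3.1 has no matching upper bound in general. Its proof uses the fact that the Davies generator resolves arbitrarily small level splittings, so it does not yield an efficient sampling algorithm. We do not determine the exact exponential rate without unitary symmetry.

## 5. Analysis

Section 5.1 reduces Theorem 3.1 to a Markov chain with polynomially many states. The transition probabilities of this chain are not known explicitly. Section 5.2 shows that product states nevertheless reveal which states are connected and what their weights are. Section 5.3 constructs paths of product states along which these estimates lose only polynomial factors. Sections 5.4 and 5.5 conclude.

### 5.1 Reduction to a small Markov chain

Schur–Weyl duality gives $(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda\mathcal V_\lambda\otimes\mathcal W_\lambda$. The sum is over partitions of $n$ with at most $d$ rows, and permutations act on $\mathcal W_\lambda$. Let $\Pi_\lambda$ be the corresponding projections, and put $l_i=\lambda_i+d-i$. Then
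$$\dim\mathcal V_\lambda=\prod_{i<j}\frac{l_i-l_j}{j-i},\qquad \dim\mathcal W_\lambda=e^{s(\lambda)}\prod_{i<j}(l_i-l_j),\qquad s(\lambda)=\log\frac{n!}{\prod_il_i!}.\tag{2}$$
Thus $H$ has at most $N=\sum_\lambda\dim\mathcal V_\lambda\preccurlyeq1$ distinct eigenvalues.

**Lemma 5.1.** *For $A\in\mathcal A$ and $L\ge1$, let $A_L=\sum_\nu\theta(\nu/L)A(\nu)$, where $\theta(x)=\min\{1,(2-|x|)_+\}$. Then $\|A-A_L\|\le Ce^{-cL}$.*

*Proof.* The terms of $H$ containing a given site have bounded total norm, so $\|\operatorname{ad}_H^rA\|\le C^rr!$. Hence $A^\pm=e^{\pm cH}Ae^{\mp cH}$ is bounded for small $c$. Now $A-A_L=\sum_\pm\sum_\nu\theta_\pm(\nu)A^\pm(\nu)$, where $\theta_\pm(\nu)=(1-\theta(\nu/L))e^{\mp c\nu}1_{\pm\nu>0}$. These multipliers have Sobolev $H^1$ norm at most $Ce^{-cL}$. Their Fourier transforms obey the same bound in $L^1$, which gives the claim. ∎

**Lemma 5.2.** *To prove $\operatorname{gap}\succcurlyeq\delta_n$ for some $\delta_n\le1$, it suffices to prove $\mathcal E(X)\succcurlyeq\delta_n\operatorname{Var}_\rho X$ for Hermitian $X$ commuting with $H$ and with permutations.*

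*Proof.* Theorem 1.11 of Basso et al. (2025) states that if the spectrum of $H$ contains no proper arithmetic progression of length $D+1$, then the gap is at least $1/(2D)$ times the gap in the zero-frequency sector. (It is phrased for qubits, but concerns arbitrary Hamiltonian and jump matrices.) We take $D=N$.

Since $\mathcal L$ commutes with permutations, it remains to show that $\mathcal E(X)\succcurlyeq\|X\|_\rho^2$ when $[H,X]=0$ and $X$ averages to zero under permutations. Choose $L=C\log n$ with $\|A-A_L\|\le n^{-2}$. Orthogonality of sectors gives $\|[A_L,X]\|_\rho^2\preccurlyeq\mathcal E(X)$. Also $\|\rho^{-1/2}A_L\rho^{1/2}\|\le N^2e^{\beta L}$. So left and right multiplication by $A_L$ are polynomially bounded for $\|\cdot\|_\rho$.

Let $\mathcal P$ be the projection onto the zero-frequency sector. Since $S_{ij}=\sum_aT_a^{(i)}T_a^{(j)}$ commutes with $H$,
$$S_{ij}=\mathcal P\sum_a(T_a^{(i)})_L(T_a^{(j)})_L+R,\qquad [R,H]=0,\quad\|R\|\le Cn^{-2}.$$
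The identity $[\mathcal PB,X]=\mathcal P[B,X]$ and the Leibniz rule give
$$\|[S_{ij},X]\|_\rho\le n^C\mathcal E(X)^{1/2}+Cn^{-2}\|X\|_\rho .$$
Every permutation is a product of at most $n$ transpositions, so $\|X\|_\rho\le n\max_{i,j}\|[S_{ij},X]\|_\rho$. The claim follows. ∎

Fix $X$ as in the statement of Lemma 5.2, and diagonalize $X$ and $H$ simultaneously on each $\mathcal V_\lambda$. Call the resulting $N$ basis vectors *vertices*. A vertex $u$ has a diagram $\lambda(u)$, an energy $E_u$, a projection $Q_u=|u\rangle\langle u|\otimes1$, and a state $\omega_u=Q_u/\operatorname{tr}Q_u$. Its *level* is $\phi(u)=\beta E_u-s(\lambda(u))$. By (2),
$$\pi(u):=\operatorname{tr}(\rho Q_u)\approx e^{-\phi(u)}/Z_n .$$

With $T_a$ acting on site $n$, define the stochastic matrix $P(u,u')=d^{-1}\sum_a\operatorname{tr}(Q_{u'}T_a\omega_uT_a)$. For $X=\sum_u x_uQ_u$,
$$\mathcal E(X)=\frac{nd}2\sum_{u,u'}\pi(u)\,\gamma(E_{u'}-E_u)\,P(u,u')\,(x_u-x_{u'})^2.\tag{3}$$
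By the branching rule, $P(u,u')=0$ unless the two diagrams differ by moving at most one box. By Lemma 5.1,
$$P(u,u')\le Ce^{-c|E_u-E_{u'}|}.\tag{4}$$
Call $\{u,u'\}$ an *edge* if $P(u,u')\ge n^{-a}$ in one of the two orders, where $a$ is a large constant. Along an edge we have $\pi(u)\approx\pi(u')$, and the coefficient in (3) is $\succcurlyeq\pi(u)$.

### 5.2 Product states

**Lemma 5.3.** *For every density matrix $\sigma$ and every operator $X$,*
$$\operatorname{Var}_{\sigma^{\otimes n}}X\le d^{-1}\sum_{A\in\mathcal A}\|[A,X]\|^2_{\sigma^{\otimes n}}.$$

*Proof.* By continuity we may assume $\sigma>0$. The maps $\mathbb E_iX=\operatorname{tr}_i(\sigma_iX)\otimes1_i$ are commuting orthogonal projections, so the variance is at most $\sum_i\|X-\mathbb E_iX\|^2_{\sigma^{\otimes n}}$. Replacing $\mathbb E_iX$ by $d^{-1}\operatorname{tr}_iX\otimes1_i$ can only increase the $i$th term. The resulting difference is $d^{-1}\sum_aT_a^{(i)}[T_a^{(i)},X]$. Apply Cauchy–Schwarz with $\sum_aT_a^2=d$. ∎

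Let $m_\sigma(u)=\operatorname{tr}(\sigma^{\otimes n}Q_u)$. This is a probability distribution on the vertices.

**Lemma 5.4.** *For each $a_1$ there is an $a_2$ with the following property. For every $\sigma$, any two vertices with $m_\sigma\ge n^{-a_1}$ are connected in the graph formed by the pairs $\{u,u'\}$ with $m_\sigma(u)P(u,u')\ge n^{-a_2}$.*

*Proof.* Suppose a component contains exactly one of the two vertices, and let $Q$ be the sum of its projections. Then $\operatorname{Var}_{\sigma^{\otimes n}}Q\ge n^{-2a_1}$. Apply Lemma 5.3 and permutation symmetry, and expand $[T_a,Q]$ into at most $N^2$ blocks. Some $u,u'$ on opposite sides of the component then satisfy $\|Q_{u'}T_aQ_u\|^2_{\sigma^{\otimes n}}\gtrsim n^{-2a_1-1}N^{-4}$. Since $Q_u\sigma^{\otimes n}Q_u=m_\sigma(u)\omega_u$, the left side is at most $d\,m_\sigma(u)P(u,u')$. This is a contradiction if $a_2$ is large. ∎

**Lemma 5.5.** *Fix $a_1,c_0,\varepsilon>0$. If $\sigma\ge c_0$ and $m_\sigma(u)\ge n^{-a_1}$, then*
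$$|\phi(u)-nF(\sigma)|\le\varepsilon n\,g(\sigma)^2+C\log n .$$

*Proof.* The operator $\Lambda=-\log\sigma^{\otimes n}$ has polynomially many eigenprojections $R_\ell$. The numbers $e^{-\ell}\operatorname{tr}(Q_uR_\ell)$ form a probability distribution on pairs $(u,\ell)$. For the given $u$, some $\ell$ has probability $\succcurlyeq1$. Since $\operatorname{tr}(Q_uR_\ell)\le\dim\mathcal W_{\lambda(u)}\le\operatorname{tr}R_\ell\le e^\ell$, this $\ell$ equals $s(\lambda(u))+O(\log n)$.

Write $g=g(\sigma)$ and $W=\beta H-\Lambda-nF(\sigma)$. The moment generating function of $\beta E_u-\ell-nF(\sigma)$ is $\operatorname{tr}(\sigma^{\otimes n}e^{-\theta\Lambda}e^{\theta(\Lambda+W)})$. We claim that it is at most $Ce^{C\theta^2ng^2}$ for small $|\theta|$. Markov's inequality with $|\theta|=c\varepsilon$ then proves the lemma.

Decomposing with respect to the projections $\mathbb E_i$ gives
$$W=w_0+\sum_{j=1}^kn^{1-j}\sum_{|I|=j}w_I,\qquad\mathbb E_iw_I=0\ \text{ for }i\in I.$$
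Here $w_I$ acts on the sites in $I$, all terms $w_0,w_I$ are bounded, and $\|w_I\|\le C(g+1/n)$ when $|I|=1$. Since $\sigma\ge c_0$, the same properties hold for $W(s)=e^{-s\Lambda}We^{s\Lambda}$ with $|s|\le1$.

A product of terms $w_I$ has mean zero if some site occurs in exactly one of them. There are at most $(Cnp)^{p/2}$ sequences of $p$ sites in which no site occurs exactly once. So in a product of $r\le n$ factors, each factor with $j=1$ contributes at most $C\sqrt{rn}(g+1/n)$. Each factor with $j\ge2$ contributes at most $Cn(r/n)^{j/2}\le Cr$. Hence
$$|\operatorname{tr}(\sigma^{\otimes n}W(s_1)\cdots W(s_r))|\le C^r(r+\sqrt{rn}\,g)^r .$$
For $r>n$ the same bound follows from $\|W(s)\|\le Cn$. Summing the Dyson series proves the claim. ∎

Lemma 5.5 is accurate to $O(\log n)$ only near critical points of $F$. The next lemma, proved in Section 6, lets us start from such points.

**Lemma 5.6.** *From every vertex, a path of edges along which $\phi$ decreases leads to a vertex $u$ for which some $\sigma\ge c$ satisfies $m_\sigma(u)\succcurlyeq1$ and $n\,g(\sigma)^2\le C\log n$.*

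### 5.3 Interior paths

Let $\psi_t$ be the flow of the *mean dynamic*
$$\dot\sigma=\hat\sigma-\sigma,\qquad\hat\sigma=e^{-\beta h_\sigma}/\operatorname{tr}e^{-\beta h_\sigma}.$$
This is a matrix version of the logit dynamic, and $F$ is a Lyapunov function for it, as in Hofbauer and Sandholm (2007).

**Lemma 5.7.** *Suppose $\sigma,\sigma'\ge c_0$ both satisfy $ng^2\le C\log n$. Then they are joined by a path of density matrices $\tau\ge c$ along which*
$$nF(\tau)+cn\,g(\tau)^2\le n\Phi(\sigma,\sigma')+C'\log n .$$

*Proof.* Since $\hat\tau\ge c$ for every $\tau$, we have $\psi_1\tau\ge c$. Likewise $\psi_t\sigma,\psi_t\sigma'\ge c$ for all $t\ge0$. On $\{\tau\ge c\}$ we have $g(\tau)\asymp|\hat\tau-\tau|$. Along solutions,
$$\tfrac{d}{dt}F(\tau)=-\operatorname{tr}\big((\log\tau-\log\hat\tau)(\tau-\hat\tau)\big)\le-|\hat\tau-\tau|^2 .$$
The vector field is Lipschitz, so the speed $|\hat\tau-\tau|$ changes by a bounded factor in unit time. Therefore $F(\psi_1\tau)+c\,g(\psi_1\tau)^2\le F(\tau)$ for every $\tau$. Also $g(\psi_t\sigma)\lesssim g(\sigma)$ for $t\le1$, and likewise for $\sigma'$.

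Take a path from $\sigma$ to $\sigma'$ on which $F\le\Phi(\sigma,\sigma')+1/n$. Follow the flow from $\sigma$ for unit time, then follow the image of this path under $\psi_1$, and then follow the flow backward to $\sigma'$. ∎

### 5.4 Proof of the lower bound

Let $u,u'$ be vertices. Apply Lemma 5.6 to both, obtaining $\sigma$ and $\sigma'$. Lemma 5.5 and the Gibbs variational bound $Z_n\gtrsim e^{-n\min F}$ give
$$\pi(u)\pi(u')\preccurlyeq e^{-n(F(\sigma)+F(\sigma')-\min F)}/Z_n .\tag{5}$$

The path of Lemma 5.7 is covered by the finitely many closed sets $\{\tau:m_\tau(u'')\ge1/N\}$. By connectedness and Lemma 5.4, the endpoints of the two descents are joined by edges. Each of these edges has an endpoint $u''$ with $m_\tau(u'')\succcurlyeq1$ for some $\tau$ on the path. By Lemmas 5.5 and 5.7, their vertices all satisfy $\pi\succcurlyeq e^{-n\Phi(\sigma,\sigma')}/Z_n$.

Combining this with (5), we obtain a path of at most $N$ edges from $u$ to $u'$ along which $\pi\succcurlyeq e^{-n\Gamma}\pi(u)\pi(u')$. Cauchy–Schwarz and (3) give
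$$\pi(u)\pi(u')(x_u-x_{u'})^2\preccurlyeq e^{n\Gamma}\mathcal E(X).$$
Sum over $u,u'$ and apply Lemma 5.2. ∎

### 5.5 Proof of the upper bound

Under unitary invariance, each $h^{(j)}$ is a combination of permutations, and $F$ depends only on the spectrum. The normalized character of a fixed permutation with cycle lengths $j_1,j_2,\dots$ is $\prod_r\sum_i(\lambda_i/n)^{j_r}+O(1/n)$ (Vershik and Kerov (1981)). Thus $H$ equals $n\,e(\lambda/n)+O(1)$ on the range of $\Pi_\lambda$, and
$$\pi(\lambda):=\operatorname{tr}(\rho\Pi_\lambda)\approx e^{-n(F(\lambda/n)-\min F)}.$$

Choose $\sigma,\sigma'$ attaining $\Gamma$ to within $1/n$. Choose $\lambda/n,\lambda'/n$ within $O(1/n)$ of their spectra. Let $\mathcal S$ be the set of diagrams with $F<\Phi(\sigma,\sigma')-C\log n/n$. If $\lambda$ or $\lambda'$ lies outside $\mathcal S$, then $n\Gamma=O(\log n)$, and the trivial bound $\operatorname{gap}\lesssim n$ suffices.

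Otherwise, note that $F$ varies by $O(\log n/n)$ along a one-box move. So for large $C$, the diagrams $\lambda$ and $\lambda'$ lie in different components of $\mathcal S$ under such moves. Let $Q$ project onto the component of $\lambda$. Then $\operatorname{Var}_\rho Q\ge\pi(\lambda)\pi(\lambda')$, while (3) gives $\mathcal E(Q)\preccurlyeq e^{-n(\Phi(\sigma,\sigma')-\min F)}$. Hence $\operatorname{gap}\preccurlyeq e^{-n\Gamma}$. ∎

## 6. Proof of Lemma 5.6

Follow edges that lower $\phi$ until reaching a vertex $u$ with no such edge. Write $\omega=\omega_u$, $\lambda=\lambda(u)$ and $x_i=l_i/n$. Let $\omega'=d^{-1}\sum_aT_a\omega T_a$ be the state in which site $n$ is replaced by $1/d$. Draw $u'$ from $P(u,\cdot)$, and put $\Delta=\phi(u')-\phi(u)$. The choice of $u$ and (4) give
$$|\Delta|\le Cn,\qquad\mathbb P(0\le\Delta\le C\log n)\ge1-n^{-4}.\tag{6}$$

Let $J=(d+\sum_{i<n}S_{in})/n$ be the shifted Jucys–Murphy element. It takes the value $l_i/n$ when box $n$ lies in row $i$. Let $K$ be the sum of the terms of $H$ containing site $n$. By (2),
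$$\hat\phi:=\sum_{u''}\phi(u'')Q_{u''}=\beta K+\log J+(\text{an operator on the first }n-1\text{ sites}).\tag{7}$$

**Step 1: the diagram is away from the boundary.** Under $\omega$, removing box $n$ leaves $\lambda^-=\lambda-e_i$ with probability $\dim\mathcal W_{\lambda^-}/\dim\mathcal W_\lambda\le2^dx_i$. So $\operatorname{tr}(\omega\log J)\ge-C$.

Under $\omega'$, given $\lambda^-$, the box is put back in row $j$ with probability $\dim\mathcal V_{\lambda^-+e_j}/(d\dim\mathcal V_{\lambda^-})$. This follows from Pieri's rule and Schur's lemma. If $j$ is the first row with $\lambda^-_j=\lambda^-_d$, the probability is at least $2^{-d}/d$, and then $J\le(\lambda_d+d)/n$. Since $J\le2$ always, (6) and (7) give
$$-1\le\mathbb E\Delta\le C+c\log\frac{\lambda_d+d}n .$$
Hence every $x_i$ is at least $c$.

**Step 2: a de Finetti approximation.** Let $\Psi$ be a purification of $\omega$ in the symmetric subspace of $(\mathbb C^d\otimes\mathbb C^d)^{\otimes n}$, which has dimension $D_n\preccurlyeq1$. Give the unit vectors $\varphi\in\mathbb C^d\otimes\mathbb C^d$ the density $D_n|\langle\varphi^{\otimes n},\Psi\rangle|^2$ relative to the uniform probability measure. Let $\xi$ be the law of the first marginal $\sigma$ of $\varphi$.

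The finite quantum de Finetti theorem states that for fixed $r$, the $r$-site marginal of $\omega$ is $\int\sigma^{\otimes r}d\xi+O(1/n)$ in trace norm (Christandl et al. (2007); Chiribella (2011) for this measure). Since $|\langle\varphi^{\otimes n},\Psi\rangle|^2\le m_\sigma(u)$,
$$\xi\{\sigma:m_\sigma(u)<1/(4D_n)\}\le1/4.\tag{8}$$

Let $B$ be a noncommutative polynomial of bounded degree with bounded coefficients. Expand $B(J,K,T_a)$ as an average over the sites other than $n$. These sites are distinct in all but a fraction $O(1/n)$ of the terms. Tracing them out gives
$$\operatorname{tr}\big(B(J,K,T_a)\,\omega\big)=\int\operatorname{tr}\big(B(\sigma,h_\sigma,T_a)\,\sigma\big)\,d\xi+O(1/n).\tag{9}$$

**Step 3: the gradient is small.** Let $\chi(z)=\prod_i(z-x_i)$. On the range of $\omega$, the eigenvalues of $J$ are among the $x_i$. On the range of $\omega'$, they are among the $x_i$ and $x_i+1/n$. Applying (9) to $\sum_aT_a\chi(J)^2T_a$ therefore gives
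$$\int|\chi(\sigma)|^2d\xi=O(1/n).\tag{10}$$

Let $q$ be the polynomial of degree less than $d$ interpolating $\log$ at the $x_i$, and let $p(z)=(1-\chi(z)^2/\chi(0)^2)/z$. By Step 1, both polynomials have bounded coefficients. Put $G=\beta K+q(J)$ and $G_\sigma=\beta h_\sigma+q(\sigma)$. By (7), $[\hat\phi,T_a]=[G,T_a]+O(1/n)$ on the range of $\omega$.

Since $J$ commutes with $\omega$, we may record the row $i$ of the removed box before drawing $u'$. We have $p(x_i)=1/x_i$ and $\sum_aT_a[G_\sigma,T_a]=-dG_\sigma^0$. So (9) and (10) give
$$\mathbb E\frac\Delta{x_i}=\frac1d\sum_a\operatorname{tr}\big(T_a[\hat\phi,T_a]\,p(J)\,\omega\big)=\int\frac{\operatorname{tr}(G_\sigma^0\chi(\sigma)^2)}{\chi(0)^2}\,d\xi+O(1/n)=O(1/n).$$
Together with (6), this implies $\mathbb E\Delta^2\le C\log n/n$. On the other hand, $\sum_a[G_\sigma,T_a]^*[G_\sigma,T_a]\ge|G_\sigma^0|^2\,1$, so
$$\mathbb E\Delta^2=\frac1d\sum_a\|[\hat\phi,T_a]\|_\omega^2\ge\frac1d\int|G_\sigma^0|^2d\xi-O(1/n).$$

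By (8), (10) and Markov's inequality, some $\sigma$ satisfies both $m_\sigma(u)\ge1/(4D_n)$ and $|G^0_\sigma|^2+|\chi(\sigma)|^2\le C\log n/n$. Each eigenvalue of $\sigma$ is then close to some $x_i$, so $\sigma\ge c$. The interpolation remainder satisfies $|q(\sigma)-\log\sigma|\le C|\chi(\sigma)|$. Hence $g(\sigma)^2\le C\log n/n$. ∎

## 7. Proofs and Auxiliary Results for Section 4

### 7.1 Proof of Theorem 4.1

On each $\mathcal V_\lambda$, the Hamiltonian is tridiagonal in the eigenbasis of $\sum_i\mathsf Z_i$, with nonzero off-diagonal entries. Its spectrum there is simple, so every $Q_u$ commutes with $\mathsf X^{\otimes n}$. Thus $m_\sigma(u)$, $F$ and $g$ are invariant under $\sigma\mapsto\mathsf X\sigma\mathsf X$. In Section 5.4 we may therefore choose $\sigma$ and $\sigma'$ with Bloch vectors $(x,y,z)$ in the half-ball $z\ge0$. Now
$$F=-\beta\Big(\frac{z^2}2+\zeta x\Big)-\log2+\sum_{j\ge1}\frac{(x^2+y^2+z^2)^j}{2j(2j-1)}$$
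is convex in the variables $(x,y,z^2)$. Hence $\Phi(\sigma,\sigma')=\max\{F(\sigma),F(\sigma')\}$, and Section 5.4 applies with $\Gamma$ replaced by $0$. ∎

### 7.2 The interchange model as a mixture of product states

Let $Y$ range over the traceless Hermitian $d\times d$ matrices, with eigenvalues $y_1\ge\dots\ge y_d$. Define
$$\sigma_Y=\frac{e^Y}{\operatorname{tr}e^Y},\qquad V(Y)=\frac{|Y|^2}{2\beta}-\log\operatorname{tr}e^Y,\qquad \mathcal J(Y)=\prod_{i<j}\frac{\sinh((y_i-y_j)/2)}{(y_i-y_j)/2}.$$
Let $\mu\propto e^{-nV}\mathcal J\,dY$ be a probability measure, and let $\mathcal D(f)=\int|\nabla f|^2d\mu$. Let $\alpha$ be the infimum of $\mathcal D(f)/\operatorname{Var}_\mu f$. Let $\alpha_{\rm inv}$ be the same infimum over conjugation-invariant $f$.

**Proposition 7.1.** *We have $\min(1,\alpha/n)\lesssim\operatorname{gap}\lesssim\min(1,\alpha_{\rm inv}/n)$. If $\mu(|Y|\ge c)\ge c$, then also $\operatorname{gap}\lesssim1/n$.*

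*Proof.* Let $\ell_\lambda=\operatorname{diag}(l)^0$. By the content formula, $H=-|\ell_\lambda|^2/2n+\text{const}$ on the range of $\Pi_\lambda$. The Weyl character formula and the integral formula of Harish-Chandra (1957) give
$$\mathcal J(Y)\operatorname{tr}\big(\Pi_\lambda(e^Y)^{\otimes n}\big)=\operatorname{tr}\Pi_\lambda\int e^{\operatorname{tr}(YU\ell_\lambda U^*)}dU .$$
Multiply by $e^{-n|Y|^2/2\beta}$ and complete the square. This yields two facts.

* $\rho=\int\sigma_Y^{\otimes n}d\mu$, since both sides are combinations of the $\Pi_\lambda$ with the same weights.
* $\mu$ is the law of $\frac\beta nU\ell_\lambda U^*+\sqrt{\beta/n}\,\mathcal G$. Here $\lambda\sim\pi$, the Haar unitary $U$ and the standard Gaussian $\mathcal G$ are independent.

The operator $K$ of Section 6 now commutes with $H-K$ and has norm at most 1. So all frequencies of $A\in\mathcal A$ lie in $[-2,2]$. Hence $\mathcal E(X)\asymp\sum_A\|[A,X]\|_\rho^2$ on each frequency sector. The gap has a Hermitian eigenvector $X$ lying in the sum of two opposite sectors, and for it $\sum_A\|[A,X]\|^2_\rho\lesssim\mathcal E(X)$.

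Put $f(Y)=\operatorname{tr}(\sigma_Y^{\otimes n}X)$. The derivative of $\sigma_Y$ in a direction $Z$ is $\frac12\{\sigma_Y,B\}$ for a Hermitian $B$. We have $\operatorname{tr}\sigma_YB=0$, and $\operatorname{tr}\sigma_YB^2\le|Z|^2$ because the logarithmic mean is at most the arithmetic mean. Thus $\partial_Zf=\operatorname{Re}\operatorname{tr}(\sigma_Y^{\otimes n}\sum_iB^{(i)}X)$, and $|\nabla f|^2\le n\operatorname{Var}_{\sigma_Y^{\otimes n}}X$. By Lemma 5.3,
$$\operatorname{Var}_\rho X=\int\operatorname{Var}_{\sigma_Y^{\otimes n}}X\,d\mu+\operatorname{Var}_\mu f\lesssim(1+n/\alpha)\,\mathcal E(X).$$

For the upper bounds, first take $X=\sum_iT^{(i)}$ with $T$ traceless and $|T|=1$. Then $[H,X]=0$, $\mathcal E(X)\lesssim n$, and
$$\operatorname{Var}_\rho X=n/d+n(n-1)\int(\operatorname{tr}\sigma_YT)^2d\mu .$$
This gives the bounds $1$ and $1/n$.

Next, for invariant $f$, take $X=\sum_\lambda\bar f(\beta\ell_\lambda/n)\Pi_\lambda$, where $\bar f(Y)=\mathbb Ef(Y+\sqrt{\beta/n}\,\mathcal G)$. The Gaussian Poincaré inequality gives $\operatorname{Var}_\mu f\le\operatorname{Var}_\rho X+\frac\beta n\mathcal D(f)$. A one-box move shifts the argument of $\bar f$ by $O(1/n)$. For any shift $Z$, Cauchy–Schwarz gives
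$$|\nabla\bar f(Y+Z)|^2\le e^{n|Z|^2/\beta}\,\mathbb E|\nabla f|^2(Y+\sqrt{\beta/n}\,\mathcal G).$$
So (3) gives $\mathcal E(X)\lesssim\mathcal D(f)/n$. Hence $\operatorname{gap}\lesssim\alpha_{\rm inv}/n$ whenever $\alpha_{\rm inv}\le n/2\beta$. Otherwise the bound $1$ suffices. ∎

From now on we leave $\mu$ unnormalized. The factor $\mathcal J$ is comparable to $1$ on bounded sets. By compactness, it suffices to prove estimates uniformly for $\beta$ near a fixed $\beta_0$.

### 7.3 Localization

Let $\Xi=\operatorname{diag}(1,0,\dots,0)^0$. Then $V(t\Xi)=v(t)$, and $\nabla V(t\Xi)$ is parallel to $\Xi$.

At a critical point $Y\neq0$, the eigenvalues $p_i$ of $\sigma_Y$ satisfy $y_i/\beta=p_i-1/d$. A line meets an exponential at most twice, so $Y$ has two distinct eigenvalues, with $p_1>1/\beta>p_d$. For traceless $Z$ supported in one eigenspace, the Hessian of $V$ is $(1/\beta-p_i)|Z|^2$. It therefore has a negative direction if $y_1$ is multiple. If $y_1$ is simple, then $Y$ is conjugate to $t\Xi$ with $b(t)=\beta$, and $v''(t)<0$ if $t<t_*$.

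So the only critical points that may lack a negative direction are $0$ and the conjugates of $t_1\Xi$. We treat both with one lemma.

**Lemma 7.2.** *Let $u$ have bounded third derivatives near $y_0\in\mathbb R^m$, and put $s=s_0+|y-y_0|$ with $s_0\ge0$. Suppose that $\|\nabla^2u\|\le Cs$. Suppose also that at each $y$, either $|\nabla u|\ge cs|y-y_0|$ or $\nabla^2u$ has an eigenvalue at most $-cs$. Let $\kappa=n(s_0+n^{-1/3})$. Then for $f$ supported near $y_0$ and a large constant $k_0$,*
$$\kappa\int f^2e^{-nu}\lesssim\int|\nabla f|^2e^{-nu}+\kappa\int_{|y-y_0|\le2k_0\kappa^{-1/2}}f^2e^{-nu}.$$

*Proof.* Integration by parts gives, for any unit vector $e$,
$$\int(\partial_ef)^2e^{-nu}\ge\int\Big(\frac{n^2}4(\partial_eu)^2-\frac n2\partial_e^2u\Big)f^2e^{-nu}.\tag{11}$$
If $\sum_j\chi_j^2=1$, then
$$\sum_j|\nabla(\chi_jf)|^2=|\nabla f|^2+f^2\sum_j|\nabla\chi_j|^2.\tag{12}$$

Let $\chi_0$ equal $1$ on the ball of radius $k_0\kappa^{-1/2}$ about $y_0$ and vanish outside its double. Let the other $\chi_j$ be supported in balls of radius $c|y-y_0|$, with $\sum_j|\nabla\chi_j|^2\lesssim|y-y_0|^{-2}$. On each such ball, $ns\gtrsim\kappa$ and $ns|y-y_0|^2\gtrsim k_0^2$. So for large $k_0$, either alternative supplies a direction $e$ for which the bracket in (11) is at least $cns$ throughout the ball. This dominates the error in (12) outside the support of $\chi_0$. Inside that support, the error is $O(\kappa)$. ∎

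Let $\kappa_0=nr_0$. Let $\kappa_1=nr_1$ if $\beta\ge\beta_s$, and $\kappa_1=n^{2/3}+n^2(\beta_s-\beta)^2$ otherwise. Let $B_0=\{|Y|\le C\kappa_0^{-1/2}\}$. For $\beta\ge\beta_s$, let $B_1$ consist of the conjugates of $t\Xi+Z$, where $|t-t_1|\le C\kappa_1^{-1/2}$ and $Z$ is a traceless lower $(d-1)\times(d-1)$ block with $|Z|\le Cn^{-1/2}$. For $\beta<\beta_s$, let $B_1=\emptyset$.

**Lemma 7.3.** *For all $f$,*
$$\min(\kappa_0,\kappa_1)\int f^2d\mu\lesssim\mathcal D(f)+\kappa_0\int_{B_0}f^2d\mu+\kappa_1\int_{B_1}f^2d\mu .$$

*Proof.* Use (12) with a partition of unity independent of $n$. Its error is absorbed because $\kappa_i\ge n^{2/3}$. There are four kinds of pieces.

*(i) Near infinity.* The radial derivative of $nV-\log\mathcal J$ is at least $n$. Integration by parts gives $n^2\int f^2d\mu\lesssim\mathcal D(f)$.

*(ii) Near a point that is noncritical or has a negative direction.* Inequality (11) gives $n\int f^2d\mu\lesssim\mathcal D(f)$.

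*(iii) Near $0$.* We apply Lemma 7.2 with $s_0=|d-\beta|$. Writing $\epsilon=1/\beta-1/d$,
$$V=-\log d+\tfrac\epsilon2|Y|^2-\tfrac1{6d}\operatorname{tr}Y^3+O(|Y|^4).$$
The gradient alternative holds when $|Y|\le c|\epsilon|$. Elsewhere, by homogeneity in $(\epsilon,Y)$ and compactness, it suffices to find a negative direction at each nonzero critical point of this cubic polynomial. If $\epsilon>0$, the Hessian in direction $Y$ is $-\epsilon|Y|^2$. If $\epsilon\le0$, then $Y$ has two distinct eigenvalues, with sum $2d\epsilon\le0$. Since $d\ge3$, the positive one is multiple, and a traceless direction in its eigenspace is negative.

*(iv) Near a conjugate of $t_1\Xi$.* Use as coordinates $t$, the lower block $Z$, and a chart for the top eigenline. By the Morse lemma with parameters, a change of $Z$ gives $V=v(t)+|Z|^2$. Such changes of coordinates affect only constants.

If $\beta\ge\beta_s$, then (1) and $b''>0$ show that $v'$ is a smooth positive multiple of $(t-t_s)(t-t_1)$ here, and that $t_1-t_s\asymp(\beta-\beta_s)^{1/2}$. So Lemma 7.2 applies in $t$, with $y_0=t_1$ and $s_0=t_1-t_s$. We then apply it in $Z$, with $s_0=1$.

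If $\beta<\beta_s=\beta_0$, we work near $t_*$, where (1) gives $v(t)-v(t-x)\gtrsim(\beta_s-\beta)x+x^3$ for $x>0$. Write $f(t)=\int_0^\infty f'(t-x)dx$. Young's convolution inequality gives $\kappa_1\int f^2e^{-nv}\lesssim\int f'^2e^{-nv}$. ∎

### 7.4 Lower bounds in Theorem 4.2

If $\beta<\beta_s$, subtract from $f$ its mean on $B_0$. Lemma 7.3 and the Poincaré inequality on this ball give $\alpha\gtrsim\min(n,\kappa_1)$, as required.

Now let $\beta\ge\beta_s$. We join the two wells by a tube. Define
$$w(t)=\big(n(|t|+r_0)\big)^{-1/2},\qquad Y_t=U\big(t\Xi+w(t)Z\big)U^*,$$
$$p(t)=e^{-nv(t)}\,w(t)^{d(d-2)}\,\big(|t|+w(t)\big)^{2d-2}.$$
Here $U$ is Haar distributed, and $Z$ is uniform in a ball of large constant radius $k_1$ in $\Xi^\perp$. Let $I_i=\{|t-t_i|\le k_1\kappa_i^{-1/2}\}$, and let $I$ be the convex hull of $I_0\cup I_1$. For any function $\varphi\ge0$,
$$\int_Ip(t)\,\mathbb E\varphi(Y_t)\,dt\lesssim\int\varphi\,d\mu,\qquad\int_{B_i}\varphi\,d\mu\lesssim\int_{I_i}p(t)\,\mathbb E\varphi(Y_t)\,dt.\tag{13}$$

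To see this, note that $\|\nabla^2V\|\lesssim|d-\beta|+|Y|$, so $nV(Y_t)=nv(t)+O(1)$. Before averaging over $U$, the measure on the tube thus has density comparable to $e^{-nV}((|t|+w)/w)^{2d-2}$. Call a unitary admissible for a matrix $Y$ if it conjugates $Y$ into the tube. When $t\gg w$, it must bring the top eigenline within $O(w/t)$ of the first axis in $\mathbb{CP}^{d-1}$. So the admissible unitaries have measure $\lesssim(w/(|t|+w))^{2d-2}$. For $Y\in B_i$ and large $k_1$, they have measure of exactly this order, with $t\in I_i$. This proves (13).

Let $M_i=\int_{I_i}p\asymp\kappa_i^{-1/2}p(t_i)$ and $R=\int_Idt/p(t)$. By Cauchy–Schwarz and (13),
$$\mathbb E\big(f(Y_t)-f(Y_{t'})\big)^2\lesssim R\,\mathcal D(f)\qquad(t,t'\in I).\tag{14}$$

Call the well with the larger $M_i$ *heavy*, and denote its index by $i$ and the other index by $i'$. Well 0 is heavy near $\beta_s$, and well 1 is heavy near and above $d$. So $\kappa_i\asymp n$. There is a constant $\bar f$ with
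$$\int_{I_i}p(t)\,\mathbb E\big(f(Y_t)-\bar f\big)^2dt\lesssim\mathcal D(f)/n .\tag{15}$$
For $i=0$, this holds for every $f$, by the Poincaré inequality on a ball of radius $Cn^{-1/2}$. For $i=1$, it holds for invariant $f$, by the Poincaré inequality on the cylinder of pairs $(t,n^{-1/2}Z)$.

Apply Lemma 7.3 to $f-\bar f$, and use (13)–(15). Since $M_{i'}R\ge|I_{i'}|^2\gtrsim1/\kappa_{i'}$, we obtain
$$\int(f-\bar f)^2d\mu\lesssim M_{i'}R\,\mathcal D(f).$$

If $f$ has mean zero on every conjugacy class, then the Poincaré inequality on $U(d)$ and case (i) above give $\int f^2d\mu\lesssim\mathcal D(f)$. Hence $\alpha\gtrsim1/(M_1R)$ when well 0 is heavy, and $\alpha\gtrsim\min\{1,1/(M_0R)\}$ when well 1 is heavy.

It remains to estimate $R$. Put $\eta=(nr_0r_1)^{-1/2}$ and $x=|t-t_s|/\eta$. By (1), $v'$ is comparable to $t(t-t_-)(t-t_1)$, with $|t_-|\asymp|d-\beta|$. Integrating gives $n(v(t_s)-v(t))\ge cx^2-C$ on $I$.

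The remaining factors of $p(t_s)/p(t)$ are at most $C(1+x)^C$. Indeed, $w(t_s)/w(t)\lesssim(1+x)^{1/2}$. The ratio of the values of $|t|+w$ is bounded unless $|t|<t_s/2$, and in that case it is $\lesssim(1+nt_s^3)^{1/2}\lesssim(1+x)^{3/2}$. So $R\lesssim\eta/p(t_s)$.

Put $A_i=p(t_s)/(n\eta M_i)$. Proposition 7.1 now yields
$$\operatorname{gap}\gtrsim\begin{cases}A_1&\text{if well 0 is heavy},\\ \min(A_0,1/n)&\text{if well 1 is heavy}.\end{cases}\tag{16}$$
In the first case $r_0\asymp1$, and $A_1\asymp r_1e^{-n\Gamma_1}$. In the second case $r_1\asymp1$. Then $A_0\asymp r_0(nr_0^3)^{d-1}e^{-n\Gamma_0}$ for $\beta\le d$, and $A_0\asymp r_0$ for $\beta\ge d$.

In each case the other summand in Theorem 4.2 is at most of the same order. Away from the spinodal points, this follows from $M_{i'}\le M_i$. Near them, that summand is exponentially smaller. This proves the lower bounds.

### 7.5 Upper bounds in Theorem 4.2

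We use functions of the invariant Lipschitz function $\tau(Y)=dy_1/(d-1)$. When $\tau(Y)=t>0$, write $y_j=-t/d+z_j$ for $j\ge2$. Then $\sum_jz_j=0$ and $z_j\le t$. Since $(e^z-1-z)/z^2$ is increasing,
$$V(Y)-v(t)\ge\sum_j\Big(\frac{z_j^2}{2\beta}-\frac{e^{z_j}-1-z_j}{e^t+d-1}\Big)\ge\frac{|z|^2}2\Big(\frac1\beta-\frac1{b(t)}\cdot\frac{2(e^t-1-t)}{t(e^t-1)}\Big).$$
The last fraction is at most $1-ct$ for bounded $t$. So $V\ge v(t)+ct|z|^2$ whenever $b(t)\ge\beta$. If also $t\gtrsim r_0$, Weyl's integration formula shows that the $\mu$-density of $\tau$ at $t$ is $\lesssim p(t)$.

*The case $\beta<\beta_s$.* If $\kappa_1\ge n$, we use $\operatorname{gap}\lesssim1$. Otherwise, let $f$ be a bump function of $\tau$, centered at $t_*$ and of width $\kappa_1^{-1/2}$. By (1), $p\asymp p(t_*)$ on this window. So $\mathcal D(f)\lesssim\kappa_1^{1/2}p(t_*)$.

The first inequality in (13) also holds for this window, and $\tau(Y_t)=t+O(1/n)$ there. So $\int f^2d\mu\gtrsim\kappa_1^{-1/2}p(t_*)$. The support of $f$ has exponentially small probability, since $v(t_*)\ge v(0)+c$. Hence $\alpha_{\rm inv}\lesssim\kappa_1$, and $\operatorname{gap}\lesssim\kappa_1/n$.

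*The case $\beta\ge\beta_s$.* Suppose first that well 1 is heavy and $A_0\ge1/n$. Then $\beta\ge d-o(1)$, so $V(0)\ge\min V+c$. Thus $\mu$ concentrates away from $0$, and Proposition 7.1 gives $\operatorname{gap}\lesssim1/n$.

In the remaining cases, $nt_s^3\to\infty$. Let $f$ be a piecewise linear function of $\tau$ that rises from $0$ to $1$ on $[t_s-\eta,t_s]$. On this interval $b\ge\beta$, so $\mathcal D(f)\lesssim p(t_s)/\eta$. Moreover $f(Y_t)=0$ for $t\in I_0$. Since $\tau(Y_t)\ge t$, we also have $f(Y_t)=1$ for $t\ge t_1$. By (13), the sets $\{f=0\}$ and $\{f=1\}$ have measures $\gtrsim M_0$ and $\gtrsim M_1$. Hence $\alpha_{\rm inv}\lesssim n\max(A_0,A_1)$. By Proposition 7.1, this matches (16). ∎
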